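\documentclass[12pt]{article}
\usepackage{mathptmx,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{pg}[thm]{}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\def\B{{\mathbb B}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\fP{{\mathfrak P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\bf The globalization of a blueprint\\[0.6cm]
\large\bf A counterexample and a short proof of the corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorscheid's globalization theorem asserts that a blueprint $B$ and its
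blueprint $\Gamma B$ of global sections have the same spectrum. We show
that this is false in general, even for finitely generated proper
blueprints with a zero. The statement becomes true for all blueprints
when $\Gamma B$ is replaced by the subblueprint $\Delta B$ of sections
whose denominators can be cleared, and then it has a very short proof.
We show that $\Delta B=\Gamma B$ in every case that the original
argument covers, which includes proper cancellative blueprints, and also
for all semirings.
\end{abstract}

\begin{footnotesize}\tableofcontents\end{footnotesize}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Blueprints were introduced by Lorscheid in \cite{L12} as a common
framework for the scheme theories of monoids, rings and semirings. Unlike
a ring, a blueprint $B$ can differ from the blueprint $\Gamma B$ of
global sections of its spectrum. The two are linked by the globalization
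$\sigma:B\to\Gamma B$, and the main theorem of \cite{L12}, Theorem 3.12,
asserts for every $B$ that
\begin{equation}
 \sigma^\ast:\ \Spec\Gamma B\ \longrightarrow\ \Spec B
 \quad\text{is an isomorphism.}\tag{G}
\end{equation}

The aim of this text is a simpler proof of (G). \emph{We do not prove it
for all blueprints, because in that generality it is false.} We give a
counterexample, prove a corrected statement for all blueprints, and
deduce (G) itself under additional hypotheses.

\subsubsection*{Summary of the results}

Let $\Delta B\subset\Gamma B$ consist of the sections $s$ such that for
every prime ideal $\fp$ of $B$, there are $h\in B-\fp$ and $a\in B$ with
$hs=a$ on the whole of $\Spec B$. We prove the following.

\begin{enumerate}
 \item There is a finitely generated proper blueprint $B$ with a zero
 such that $\Spec B$ has three points and $\Spec\Gamma B$ has at least
 four (Proposition \ref{prop:counter}).
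 \item For every blueprint $B$, the morphism $\Spec\Delta B\to\Spec B$ is
 an isomorphism (Theorem \ref{thm:main}).
 \item We have $\Delta B=\Gamma B$, and hence (G), if $B$ is proper and
 cancellative, integral, local or a semiring, or if all the maps
 $B[f^{-1}]\to\cO(U_f)$ are injective (Theorem \ref{thm:equal}).
\end{enumerate}

The proof of the second statement rests on one observation. The map of
stalks has a left inverse, given by evaluating sections, and it is
surjective because $s=a/h$. A surjective morphism with a left inverse is
an isomorphism.

\subsubsection*{Relation to earlier work}

The argument in \cite{L12} starts from a finite representation of a
section by fractions $a_i/h_i$ with $a_ih_j=a_jh_i$ (Lemma 3.15 there).
This is carried over from the case of rings, and it is the step that
fails; see Remark \ref{rem:gap}. Whenever such representations exist, we
have $h_is=a_i$ and thus $\Delta B=\Gamma B$. So Theorem \ref{thm:main}
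yields (G) for every blueprint to which the original argument applies.

The map $\sigma_\ast$ and the use of the equation $hs=a$ to compare prime
ideals are taken from \cite[Lemma 3.16]{L12}. The simplification is that
this equation, together with evaluation, also does the work of Lemmas
3.17 and 3.18 there. No finite covering enters, and injectivity on stalks
needs no argument. Moreover, the inverse of the map of stalks is
automatically a morphism. This matters because a bijective morphism of
blueprints need not be an isomorphism.

The closest general result known to us is due to Jurka, Perutka and
Vok\v{r}\'inek (\cite[Section 2]{JPV}). In a categorical setting, they
test isomorphisms of spectra after localization and obtain the analogue
of (G) from compactness and flatness. They assume that the maps from an
object to its local forms are jointly monic, which fails for blueprints
and for semirings. For semirings, this failure can be read off from the
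hardening of $\B[x]$ computed by Gualdi, Kuhrs, Mayo Garcia and Xarles
(\cite[Section 1.4]{GKMX}), who also construct a universal morphism into
a global semiring. We use none of these results. Two classical arguments
appear below with full proofs: Krull's construction of prime ideals
(Lemma \ref{lemma:krull}) and clearing denominators on a compact space
(cf.\ \cite[Lemma II.5.3]{Hartshorne}).

Statement (G) is repeated in \cite[Thm.\ 7.2]{L17} and
\cite[Thm.\ 1.7]{L16}, and we know of no earlier counterexample. Ours
does not concern the different spectrum used in \cite{BL}, for which
$B\to\Gamma B$ is always an isomorphism.

\subsubsection*{Content overview}

Section \ref{section:spectra} recalls the definitions of \cite{L12} and
proves the one fact about prime ideals that we need. Section
\ref{section:globalization} treats the three results in the order listed
above. The proof of Theorem \ref{thm:main} depends only on paragraphs
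\ref{pg:blueprints}--\ref{pg:spectrum}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blueprints and their spectra}
\label{section:spectra}

\subsection{Definitions}

\begin{pg}\label{pg:blueprints}
A \emph{blueprint} $B$ is a commutative monoid $A$ together with a
congruence $\equiv$ on the semiring $\N[A]$ of formal sums. Elements of
$B$ are elements of $A$, and $B_\N$ denotes the quotient semiring.
Morphisms are monoid morphisms that preserve the relations
$\sum a_i\equiv\sum b_j$. Multiplicative subsets always contain $1$. A
multiplicative subset of a semiring or of a blueprint is a blueprint with
the induced relations.

A \emph{zero} is an element that is congruent to the empty sum. One calls
$B$ \emph{proper} if $A\to B_\N$ is injective, and \emph{cancellative} if
the addition of $B_\N$ is cancellative. It is \emph{integral} if it is
proper, $1$ is not a zero, and multiplication by any element other than a
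zero is injective on $A$.

The localization $S^{-1}B$ at a multiplicative subset $S$ consists of the
fractions $a/s$ with $s\in S$. An equation or additive relation between
fractions with a common denominator holds if and only if it holds between
the numerators after multiplication by an element of $S$. A morphism that
sends $S$ to units extends uniquely to $S^{-1}B$.
\end{pg}

\begin{pg}\label{pg:ideals}
Let $I\subset B$. An \emph{$I$-chain} is a finite sequence of formal sums
in which each step is either a relation $\equiv$ or the replacement of a
summand in $I$ by another element of $I$. The set $I$ is an \emph{ideal}
if $IB\subset I$, if $I$ contains all zeros, and if $I$ contains every
element that is joined to an element of $I$ by an $I$-chain. An ideal is
\emph{prime} if its complement is a multiplicative subset, and $B$ is
\emph{local} if it has a unique maximal ideal. We note three direct
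consequences of the definition.
\begin{enumerate}
 \item[(a)] Intersections and directed unions of ideals are ideals, the
 latter because chains are finite. So every $J\subset B$ generates an
 ideal $\gen J$, which is the union of the ideals generated by the finite
 subsets of $J$.
 \item[(b)] Inverse images of ideals under morphisms are ideals, and so
 is $(I:x)=\{a\mid ax\in I\}$ for an ideal $I$. To see this, apply the
 morphism to a chain, or multiply the chain by $x$. In particular, the
 inverse image of $0$ under a morphism into a semiring is an ideal.
 \item[(c)] If $B$ has a zero $0$ and $a+\sum b_j\equiv\sum c_k$ with all
 $b_j,c_k$ in an ideal $I$, then $a\in I$. Indeed, there is an $I$-chain
 through $a$, $a+\sum0$, $a+\sum b_j$, $\sum c_k$, $\sum0$ and $0$.
\end{enumerate}
\end{pg}

\begin{pg}\label{pg:spectrum}
The space $X=\Spec B$ consists of the prime ideals of $B$, with the sets
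$U_h=\{\fp\mid h\notin\fp\}$ as a basis. Put $B_\fp=(B-\fp)^{-1}B$. Its
non-units are the fractions with numerator in $\fp$. They form a prime
ideal $\fp B_\fp$, as one sees by clearing denominators in a chain.

A section of $\cO_X$ over $U$ is a family $s(\fp)\in B_\fp$ for
$\fp\in U$ such that every point of $U$ has a neighbourhood $U_h$ on
which $s=a/h$ for some $a\in B$. Products and additive relations of
sections are defined pointwise. Fractions that agree at $\fp$ agree near
$\fp$, and likewise for additive relations, so the stalk at $\fp$ is
$B_\fp$. A morphism $f:B\to C$ induces $f^\ast:\Spec C\to\Spec B$, which
sends $\fP$ to $\fp=f^{-1}(\fP)$ and is given on stalks by
$f_\fP:B_\fp\to C_\fP$. Since relations are defined pointwise, $f^\ast$
is an isomorphism as soon as it is a homeomorphism and all $f_\fP$ are
isomorphisms.

Put $\Gamma B=\cO_X(X)$. The \emph{globalization} $\sigma:B\to\Gamma B$
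sends $a$ to the section $a/1$, which we denote by $a$ again. If $C$ is a
subblueprint of $\Gamma B$ that contains $\sigma(B)$, then evaluation at
$\fp$ is a morphism $C\to B_\fp$. Hence
\[
 \sigma_\ast(\fp)\ =\ \{\,s\in C\mid s(\fp)\in\fp B_\fp\,\}
\]
is a prime ideal of $C$, and its inverse image in $B$ is $\fp$.
\end{pg}

\subsection{Existence of prime ideals}

\begin{lemma}\label{lemma:krull}
Let $f\in B$ and $J\subset B$. If $U_f\subset\bigcup_{x\in J}U_x$, then
$\gen J$ contains a power of $f$. Consequently, $\Spec B$ is compact.
\end{lemma}

\begin{proof}
Suppose that $\gen J$ contains no power of $f$. By Zorn's lemma, there is
an ideal $\fp\supset J$ that is maximal among those without a power of
$f$. The ideal $(\fp:f^n)\supset\fp$ contains no power of $f$, so it
equals $\fp$. For $x\notin\fp$, it follows that $(\fp:x)$ contains no
power of $f$, so it equals $\fp$ as well. Thus $\fp$ is prime. It lies in
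$U_f$ and contains $J$, against the hypothesis.

If the $U_x$ with $x\in J$ cover $\Spec B$, then the case $f=1$ gives
$1\in\gen{J_0}$ for a finite subset $J_0$ of $J$. No prime ideal contains
$J_0$, so we have a finite subcover.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Globalization}
\label{section:globalization}

\subsection{A counterexample}

\begin{pg}
Consider the totally ordered commutative monoid
\[
 M\ =\ \{\,\beta<1<\tau<\tau^2<\dotsb\,\}
 \qquad\text{with}\qquad \beta^2=\beta,\quad\beta\tau=\tau.
\]
Adjoin a free unit $\gamma$ and an absorbing element $0$ to obtain
$T=\{0\}\cup\{\gamma^nm\mid n\in\Z,\ m\in M\}$. We order $T$ by making
$0$ the least element and by putting $\gamma^nm<\gamma^{n'}m'$ if $n>n'$,
or if $n=n'$ and $m<m'$. Multiplication by each of $\beta$, $\tau$ and
$\gamma^{\pm1}$ preserves $\leq$. So $T$ is a semiring with the maximum
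as addition, and it has no zero divisors. We have
\begin{equation}\label{eq:order}
 z\neq0\ \text{ and }\ zx\leq z\qquad\Longrightarrow\qquad x\leq1,
\end{equation}
because $x>1$ implies $zx\geq z\tau>z$.

Let $\B=\{0,1\}$ be the semiring with $1+1=1$. The elements $x\leq1$ form
a subsemiring $T_{\leq1}$ of $T$. The map $\chi:T_{\leq1}\to\B$ with
$\chi(1)=1$ and $\chi(x)=0$ for $x<1$ is a morphism of semirings.

Let $B$ be the multiplicative subset of $T\times\B$ generated by $0$ and
\[
 h=(1,0),\qquad g=(\gamma,1),\qquad b=(\gamma\beta,0),\qquad
 t=(\gamma\tau,0).
\]
With the induced relations, $B$ is a proper blueprint with a zero, and
\[
 h^2=h,\qquad h+g\equiv1,\qquad tb=tg.
\]
The first projection $v:B\to T$ takes values in $T_{\leq1}$ and vanishes
only at $0$.
\end{pg}

\begin{prop}\label{prop:counter}
For this blueprint, $\Spec B$ has three points, and
$\sigma^\ast:\Spec\Gamma B\to\Spec B$ is surjective but not injective.
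\end{prop}

\begin{proof}
We first determine $\Spec B$. Call an element of $B$ \emph{small} if it
has the form $(\gamma^nm,0)$ with $n\geq1$. The other elements of $B$ are
$0$, $h$ and the powers of $g$. The inverse images of $0$ under
$\chi\circ v$, under the second projection and under $v$ are the prime
ideals
\[
 \fp=B-\{1,h\},\qquad \fq=B-\{1,g,g^2,\dotsc\},\qquad \fr=\{0\}.
\]
A prime ideal other than $\fr$ contains a small element $x$, since the
product of $hg$ with a non-zero element is small. Every small $y$
satisfies $y^N+x\equiv x$ for large $N$. By \ref{pg:ideals}(c), the prime
ideal therefore contains all small elements. In particular, it contains
$hg$, and hence $h$ or $g$. It does not contain both, since $1\equiv h+g$.
So it is $\fp$ or $\fq$. This shows that
\[
 \Spec B=\{\fp,\fq,\fr\},\qquad U_h=\{\fp,\fr\},\qquad U_g=\{\fq,\fr\}.
\]

Next we construct a prime ideal of $\Gamma B$. Since $v(g)$ is a unit,
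$v$ extends to $B_\fq$, and we obtain the morphism
\[
 w:\ \Gamma B\longrightarrow T,\qquad w(u)=v(u(\fq)).
\]
We claim that $w(u)\leq1$ for every $u\in\Gamma B$. On $U_h$, we have
$u=a/h$, and on $U_g$, we have $u=c/g^n$, for some $a,c\in B$ and
$n\geq0$. The two fractions agree at $\fr$, so $zhc=zg^na$ for some
$z\neq0$. Applying $v$ and dividing by $\gamma^n$ gives
\[
 v(z)\,w(u)\ =\ v(z)\,v(a)\ \leq\ v(z),
\]
and the claim follows from \eqref{eq:order}. Therefore
\[
 \fP\ =\ (\chi\circ w)^{-1}(0)\ =\ \{\,u\in\Gamma B\mid w(u)<1\,\}
\]
is a prime ideal of $\Gamma B$. Since $w\circ\sigma=v$, its inverse image
in $B$ is $\fp$.

Finally, $b/g=1$ in $B_\fr$ because $tb=tg$. So there is a global section
$s$ with
\[
 s=1\ \text{ on }U_h\qquad\text{and}\qquad s=b/g\ \text{ on }U_g.
\]
It lies in $\fP$, since $w(s)=\beta<1$. It does not lie in
$\sigma_\ast(\fp)$, since $s(\fp)=1$. Thus $\fP$ and $\sigma_\ast(\fp)$
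are different points of $\Spec\Gamma B$ over $\fp$. Surjectivity holds
because $\sigma_\ast$ is a right inverse of $\sigma^\ast$.
\end{proof}

\begin{rem}\label{rem:gap}
In this example, $b$ and $g$ agree on $U_{hg}=\{\fr\}$. They differ in
$B[(hg)^{-1}]$, since $v(hg)$ is a unit and $v(b)\neq v(g)$. This
contradicts \cite[Lemma 3.10]{L12}, which claims that
$B[f^{-1}]\to\cO_X(U_f)$ is injective for proper $B$. The section $s$
contradicts \cite[Lemma 3.15]{L12}. That lemma would give $hs=a$ for some
$a\in B$, but $w(hs)=\beta$ is not a value of $v$ on $B$.

Both lemmas are justified in \cite{L12} by analogy with rings. The proof
for rings uses that $\{z\mid zx=zy\}$ is an ideal, and this can fail
without additive cancellation. Injectivity fails for semirings, too: the
only prime ideal of $T$ is $\{0\}$, and $\beta=1$ in the stalk.
\end{rem}

\subsection{Sections with denominators}

From now on, $B$ is an arbitrary blueprint and $X=\Spec B$.

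\begin{df}
A \emph{denominator} of $s\in\Gamma B$ is an element $h\in B$ such that
$hs=a$ in $\Gamma B$ for some $a\in B$. We denote by $\Delta B$ the set
of sections that have, for every $\fp\in X$, a denominator outside $\fp$.
\end{df}

A product of denominators is a denominator of the product. So $\Delta B$
is a subblueprint of $\Gamma B$, and it contains $\sigma(B)$.

\begin{thm}\label{thm:main}
For every blueprint $B$, the morphism $\sigma:B\to\Delta B$ induces an
isomorphism $\sigma^\ast:\Spec\Delta B\to\Spec B$.
\end{thm}

\begin{proof}
Let $\fP$ be a prime ideal of $C=\Delta B$ and $\fp=\sigma^{-1}(\fP)$.
Given $s\in C$, write $hs=a$ with $h\notin\fp$. Then $s(\fp)=a/h$, and
\begin{equation}\label{eq:primes}
 s\in\fP\quad\Longleftrightarrow\quad a\in\fp
 \quad\Longleftrightarrow\quad s(\fp)\in\fp B_\fp.
\end{equation}
Thus $\fP=\sigma_\ast(\fp)$, so the right inverse $\sigma_\ast$ of
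$\sigma^\ast$ is its inverse. It is continuous, since
$\sigma_\ast^{-1}(U_s)$ meets the neighbourhood $U_h$ of $\fp$ in the
open set $U_{ah}$.

By \eqref{eq:primes}, evaluation at $\fp$ sends $C-\fP$ to units. So it
extends to a morphism $e:C_\fP\to B_\fp$, and the composition
\[
 B_\fp\ \xrightarrow{\ \sigma_\fP\ }\ C_\fP\ \xrightarrow{\ e\ }\ B_\fp
\]
is the identity. The image of $\sigma_\fP$ contains $s/1=\sigma_\fP(a/h)$.
If $s\notin\fP$, then $a\notin\fp$, and the image also contains
$1/s=\sigma_\fP(h/a)$. Hence $\sigma_\fP$ is surjective, and therefore an
isomorphism with inverse $e$.
\end{proof}

\subsection{Existence of denominators}

\begin{thm}\label{thm:equal}
We have $\Delta B=\Gamma B$ in each of the following cases.
\begin{enumerate}
 \item[\textup{(i)}] The map $B[f^{-1}]\to\cO_X(U_f)$ is injective for
 every $f\in B$.
 \item[\textup{(ii)}] $B$ is proper and cancellative, or $B$ is integral.
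 \item[\textup{(iii)}] $B$ is a semiring.
 \item[\textup{(iv)}] $B$ is local.
\end{enumerate}
\end{thm}

Case (ii) includes rings, monoids with or without a zero, sesquiads and
proper blueprints with inverses. Together with Theorem \ref{thm:main}, we
obtain the globalization theorem in its original form for these classes.

\begin{cor}
In each of the cases \textup{(i)--(iv)}, the morphism
$\sigma^\ast:\Spec\Gamma B\to\Spec B$ is an isomorphism, and consequently
$\Gamma\Gamma B\simeq\Gamma B$.\qed
\end{cor}

Hypotheses (i)--(iii) enter the proof only through the following lemma.

\begin{lemma}\label{lemma:two_primes}
Assume \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Let $\fp,\fq\in X$
and $S=\{hg\mid h\notin\fp,\ g\notin\fq\}$. If $x,y\in B$ agree at every
point of $U_f$ for some $f\in S$, then $zx=zy$ for some $z\in S$.
\end{lemma}

\begin{proof}
We have to show that $E=\{z\in B\mid zx=zy\}$ meets the multiplicative
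set $S$. In case (i), $E$ contains a power of $f$. In general, the
hypothesis on $x$ and $y$ says that $U_f\subset\bigcup_{z\in E}U_z$. So
$\gen E$ contains a power $f^n\in S$ by Lemma \ref{lemma:krull}.

In case (ii), $E$ is an ideal, which finishes the proof. Indeed, a proper
cancellative $B$ embeds into the ring $R$ of differences of $B_\N$, and
$E$ is the inverse image of $0$ under $B\to R/\mathrm{Ann}(x-y)$. If $B$
is integral, then $E$ is either $B$ or the inverse image of $0$ under
$B\to B_\N$.

In case (iii), $E$ contains $0$ and is closed under sums and multiples.
So the condition that $a+t=a'+t'$ for some $t,t'\in E$ defines a semiring
congruence $a\sim a'$, the Bourne congruence of $E$. The class of $0$ is
an ideal by \ref{pg:ideals}(b). It contains $E$, and hence $f^n$. Writing
$f^n=hg$ with $h\notin\fp$ and $g\notin\fq$, we get
\[
 hg+t\ =\ t'\qquad\text{with}\quad t,t'\in E.
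\]
If $t'\notin\fp\cap\fq$, then $t'\in S$ and we are done. Otherwise,
$h^2+t'\notin\fp$ and $g^2+t'\notin\fq$ by \ref{pg:ideals}(c). Since
$(hg)^2+t'^{\,2}=2hg\,t'+t^2$, the product of these two elements is
\[
 (h^2+t')(g^2+t')\ =\ (h+g)^2\,t'+t^2,
\]
which lies in both $S$ and $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Let $s\in\Gamma B$. Assume first (i), (ii) or (iii). Fix $\fp\in X$ and
write $s=a/h$ on a neighbourhood $U_h$ of $\fp$. For $\fq\in X$, write
$s=b/g$ on a neighbourhood $U_g$ of $\fq$. Then $bh$ and $ag$ agree on
$U_{hg}$. Lemma \ref{lemma:two_primes} provides $h_\fq\notin\fp$ and
$g_\fq\notin\fq$ with $h_\fq g_\fq\,bh=h_\fq g_\fq\,ag$. Dividing by
$gg_\fq$, we find that
\[
 h_\fq h\,s\ =\ h_\fq a\qquad
 \text{on the neighbourhood $U_{gg_\fq}$ of $\fq$.}
\]
By Lemma \ref{lemma:krull}, finitely many of these neighbourhoods cover
$X$. Let $h'$ be the product of the corresponding $h_\fq$. Then
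$h'hs=h'a$ on $X$, so $h'h$ is a denominator of $s$ outside $\fp$.

In case (iv), let $\fm$ be the maximal ideal. By Zorn's lemma, it
contains every prime ideal. The sets $U_h$ on which $s$ has the form
$a/h$ cover $X$, so one of these $h$ lies outside $\fm$ by Lemma
\ref{lemma:krull}. Then $U_h=X$, and $h$ is a denominator of $s$ outside
every prime ideal.
\end{proof}

\end{document}
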